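\documentclass[11pt]{article}
\title{Bulk limits of the multi-rank truncations\\ of the circular beta ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\ev}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
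\newcommand{\ol}{\overline}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ed}{\stackrel{d}{=}}

\begin{document}
\maketitle

\begin{abstract}
We prove that the rank-$M$ truncation of the circular beta ensemble has a bulk limit for every $\beta>0$ and every $M\ge1$. The ensemble is specified by the orthogonality relation for Jack polynomials that the truncated COE, CUE and CSE satisfy. Its normalized Blaschke product converges in law to a M\"obius covariant random analytic function on the unit disk, with explicit moments. For $\beta=1,2,4$ the limit is the determinant of a matrix-valued Gaussian analytic function. In rank one the limiting zeros do not depend on $\beta$. We show that in every higher rank their law determines $\beta$. This gives the beta-generalization of Krishnapur's theorem anticipated by Li, Liu and Najnudel.
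\end{abstract}

\section{Introduction}

Fix $\beta>0$ and put $\theta=\beta/2$. The circular beta ensemble (C$\beta$E) of size $N$ consists of $N$ points on the unit circle with density proportional to $\prod_{j<k}|z_j-z_k|^\beta$. For $\beta=1,2,4$ these points are the eigenvalues of Dyson's COE, CUE and CSE. If $M$ rows and the matching columns are deleted from such a matrix of size $N+M$, then $N$ eigenvalues $z_1,\dots,z_N$ remain, and they lie in the unit disk $\D$. They model the resonances of a chaotic cavity with $M$ open channels. We are interested in those that stay away from the circle as $N\to\infty$ with $M$ fixed. They are conveniently encoded by the Blaschke product
\[
B_N(x)=\prod_{j=1}^N\frac{x-z_j}{1-x\bar z_j},\qquad x\in\D .
\]

For $\beta=2$ the eigenvalues form a determinantal process, by \.Zyczkowski and Sommers \cite{ZS}. When $M=1$ its limit is the process that Peres and Vir\'ag \cite{PV} found for the zeros of $f_{\rm GAF}(x)=\sum_k\xi_kx^k$, with $\xi_k$ independent standard complex Gaussians. Krishnapur treated all ranks. Here and below, convergence of analytic functions is uniform on compact subsets of $\D$.

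\begin{thmx}[\cite{Kr}]\label{thm:A}
For the rank-$M$ truncation of the CUE, $N^{M/2}B_N(x)$ converges in law to $\det(G_0+G_1x+G_2x^2+\cdots)$, where the $G_k$ are independent $M\times M$ complex Ginibre matrices.
\end{thmx}

For general $\beta$, Killip and Kozhan \cite{KK} deleted one row and column from the CMV model of Killip and Nenciu \cite{KN}, and obtained an eigenvalue density proportional to
\begin{equation}\label{eq:KK}
\prod_{j,k}(1-z_j\bar z_k)^{\theta-1}\prod_{j<k}|z_j-z_k|^2 .
\end{equation}
Li and Valk\'o \cite{LV} found the edge limit of \eqref{eq:KK}. Li, Liu and Najnudel \cite{LLN} found its bulk limit: $\sqrt{\theta N}B_N\Rightarrow f_{\rm GAF}$ for every $\beta$. Their closing remark records the question of higher rank, which they attribute to \cite{LV}, and predicts a beta-generalization of Theorem \ref{thm:A}. The purpose of this paper is to prove it.

We must first say what the ensemble is. Deleting more rows of a CMV matrix leaves a contraction whose defect is still one, so it does not reproduce the classical cases. We use their moments instead. Let $P_\lambda$ be the monic Jack polynomials in $N$ variables that are orthogonal for the C$\beta$E, and let $\|\cdot\|_0$ be the $L^2$ norm of the C$\beta$E. With $(a)_k=a(a+1)\cdots(a+k-1)$, put
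\begin{equation}\label{eq:mult}
m=\theta M,\qquad \fm(\lambda)=\prod_{i=1}^N\frac{(1+\theta(N-i))_{\lambda_i}}{(1+m+\theta(N-i))_{\lambda_i}} .
\end{equation}

\begin{proposition}\label{prop:model}
For $\beta>0$ and integers $M,N\ge1$ there is a unique law $\mu_N$ of $N$ unordered points in $\D$ such that
\begin{equation}\label{eq:orth}
\ev\big[P_\lambda(z)\ol{P_\kappa(z)}\big]=\one_{\lambda=\kappa}\,\fm(\lambda)\|P_\lambda\|_0^2
\end{equation}
for all partitions $\lambda,\kappa$. For $\beta=1,2,4$ it is the eigenvalue law of the rank-$M$ truncation of the COE, CUE and CSE. For $M=1$ it is \eqref{eq:KK}.
\end{proposition}

We call $\mu_N$ the \emph{rank-$M$ truncated circular beta ensemble}. To describe its limit, let $P'_\kappa$ be the Jack polynomials in $k$ variables with $\theta$ replaced by $1/\theta$. Let $b'_\kappa$ be their Cauchy coefficients, so that $\sum_\kappa b'_\kappa P'_\kappa(x)P'_\kappa(y)=\prod_{i,j}(1-x_iy_j)^{-1/\theta}$. Put $[a]_\kappa=\prod_i(a-(i-1)/\theta)_{\kappa_i}$ and
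\[
\cK_a(x,y)=\sum_\kappa\frac{[a]_\kappa}{[k/\theta]_\kappa}\,b'_\kappa P'_\kappa(x)\ol{P'_\kappa(y)},\quad x,y\in\D^k,\qquad c_k=\prod_{j=0}^{M-1}(1+\theta j)_k .
\]
Thus $\cK_a$ is the hypergeometric function ${}_1F_0$ of two vector arguments.

\begin{theorem}\label{thm:main}
Fix $\beta>0$ and $M\ge1$. Under $\mu_N$ we have
\[
(\theta N)^{M/2}B_N\Rightarrow F\qquad\text{in law as }N\to\infty,
\]
where $F=F_{\beta,M}$ is a random analytic function on $\D$ with the following properties.
\begin{enumerate}
\item[(i)] For every M\"obius automorphism $\gamma$ of $\D$, $(\gamma')^{M/2}\,F\circ\gamma\ed F$.
\item[(ii)] The law of $F$ is invariant under multiplication by constants of modulus one, and
\begin{equation}\label{eq:moments}
\ev\prod_{i=1}^kF(x_i)\ol{F(y_i)}=c_k\,\cK_{M+k/\theta}(x,y)\prod_{i,j=1}^k(1-x_i\bar y_j)^{1/\theta}.
\end{equation}
The variable $|F(0)|^2$ is distributed as a product of independent Gamma variables of shapes $1,1+\theta,\dots,1+(M-1)\theta$.
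\item[(iii)] For $\beta=1,2,4$ we have $F\ed\det\big(2^{-1/2}\sum_{k\ge0}(A_k+iA_k')x^k\big)$. Here $A_k,A'_k$ are independent $M\times M$ GOE, GUE or GSE matrices with diagonal entries of variance one, and $\det$ is the quaternion determinant when $\beta=4$.
\end{enumerate}
\end{theorem}

The case $M=1$ is the theorem of \cite{LLN}, and the case $\beta=2$ is Theorem \ref{thm:A}. In higher rank the limit remembers $\beta$.

\begin{corollary}\label{cor:zeros}
The points of $\mu_N$ converge in law, in the vague topology, to the zero set $\Lambda_{\beta,M}$ of $F_{\beta,M}$. This point process is M\"obius invariant and has intensity $M\pi^{-1}(1-|z|^2)^{-2}$. The function $|F_{\beta,M}|$ is a measurable function of $\Lambda_{\beta,M}$. If $M\ge2$ and $\beta\ne\beta'$, then $\Lambda_{\beta,M}$ and $\Lambda_{\beta',M}$ have different laws.
\end{corollary}

The proof in \cite{LLN} rests on independent Verblunsky coefficients, which we do not have. The moments \eqref{eq:moments} can be computed from \eqref{eq:orth}, but $\ev|F(0)|^{2k}$ grows like $(k!)^M$, so Carleman's condition fails for $M\ge3$. The main work is therefore to show that the limit is unique.

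We do this by comparing $\mu_N$ with $\mu_n$ for $N\gg n$. Tilt $\mu_N$ by $|P_\lambda|^2$, where $\lambda$ is a rectangle with $N-n$ rows and $K$ columns. For large $K$ the tilt pushes $N-n$ points to the circle and leaves a copy of $\mu_n$. This can be proved by moments, because the Blaschke product of $\mu_n$ is bounded. On the other hand, we build the rectangle one box at a time, and show by integration by parts that the whole tilt changes local statistics by only $O(n^{-1/2})$. The scheme resembles the Bohr--Mollerup argument, with $K$ as the variable sent to infinity.

Several ingredients come from elsewhere. For $\beta=1,2,4$, \eqref{eq:orth} follows from the norm formula of Faraut and Kor\'anyi \cite{FK}, and for $\beta=2$ the resulting Hilbert space is studied in \cite{MRZ}. Xiao, Chen and Ryu \cite{XCR} expressed the eigenvalue densities of complex symmetric and self-dual Gaussian matrices through the Calogero model, and suggested an extension to all $\beta$. We build our density from the Knizhnik--Zamolodchikov (KZ) equation, whose link with Calogero systems goes back to Matsuo \cite{Mat} and Cherednik. The spectral data of Section \ref{sec:jack} are a finite-variable form of those of Kerov \cite{Ke}, Nazarov and Sklyanin \cite{NS}, and Mickler and Moll \cite{MM}. The idea of recovering $|F|$ from its zeros is due to \cite{PV}.

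\vspace{1ex}
\noindent{\bf Outline of the paper}: Section \ref{sec:back} collects facts on Jack polynomials, constructs $\mu_N$ and derives its integration by parts formulas. Section \ref{sec:zeros} contains the main argument, which proves that the points converge. Section \ref{sec:blaschke} passes from the points to the Blaschke products.

\section{Background}\label{sec:back}

\subsection{Jack polynomials and Dunkl operators}\label{sec:jack}

Partitions have $N$ rows, which may be empty, and we write $x_i=x_i(\lambda)=\lambda_i+\theta(N-i)$. A \emph{run} is a maximal set of rows of equal length. Let $s_{ij}$ exchange $z_i$ and $z_j$, and let
\[
D_1=\partial_{z_1}+\theta\sum_{j>1}\frac{1-s_{1j}}{z_1-z_j},\qquad \cD=z_1D_1,\qquad \cY=D_1z_1=\cD+1+\theta\sum_{j>1}s_{1j}.
\]
Let $\cH$ be the space of polynomials symmetric in $z_2,\dots,z_N$. Let $\cP_\lambda$ be the span of the nonsymmetric Jack polynomials indexed by the rearrangements of $\lambda$, and put $\cH_\lambda=\cH\cap\cP_\lambda$. The operator $\cY$ is the first Cherednik operator and $\cD+1$ is conjugate to the last one. Their known spectra and the Knop--Sahi recursion give the following; see \cite{Op,KS} and \cite[Chapter 12]{Fo}.

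\begin{fact}\label{fact:jack}
(a) The decomposition $\C[z]=\bigoplus\cP_\lambda$ is orthogonal for the C$\beta$E inner product $\ip\cdot\cdot_0$. Each $\cP_\lambda$ is stable under permutations and under $\cD$ and $\cY$, which are self-adjoint. Its symmetric elements are the multiples of $P_\lambda$.

(b) The eigenvalues of $\cY$ on $\cP_\lambda$ are the numbers $x_i+1$, with $i$ the first row of a run. Those of $\cD$ are the numbers $x_i$, with $i$ the last row of a run. On $\cH_\lambda$ each of them occurs exactly once.

(c) If $g\in\cP_\lambda$ and $\cY g=(x_i+1)g$, then $z_1g\in\cP_{\lambda+\square}$, where the box is added in row $i$.
\end{fact}

Let $\ip\cdot\cdot$ be the inner product for which the $\cP_\lambda$ are orthogonal and which equals $\fm(\lambda)\ip\cdot\cdot_0$ on $\cP_\lambda$. This makes sense for any real $m\ge0$.

\begin{lemma}\label{lem:form}
For all polynomials $f,g$,
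\begin{equation}\label{eq:rec}
\ip{(\cD+m)f}{z_1g}=\ip{D_1f}{g}.
\end{equation}
If $m>0$, no other permutation invariant sesquilinear form satisfies \eqref{eq:rec} and $\ip f1=f(0)$.
\end{lemma}
\begin{proof}
Take $g$ as in Fact \ref{fact:jack}(c). Then $\cD z_1g=(x_i+1)z_1g$, so $\ip{D_1f}g_0=\ip{\cD f}{z_1g}_0=(x_i+1)\ip f{z_1g}_0$. Since $\fm(\lambda+\square)/\fm(\lambda)=(x_i+1)/(x_i+1+m)$, this proves \eqref{eq:rec}. For $m>0$ the operator $\cD+m$ is invertible, and \eqref{eq:rec} determines the form by induction on the degree of the second argument.
\end{proof}

In particular
\begin{equation}\label{eq:contr}
\|z_1g\|^2=\ip{\cY(\cY+m)^{-1}g}{g}\le\|g\|^2 .
\end{equation}
The eigenvectors of $\cD$ with positive eigenvalue are divisible by $z_1$. Hence $\C[z]=\ker D_1\oplus z_1\C[z]$ orthogonally, and likewise for $\cH$.

Let $\hat P_\lambda=P_\lambda/\|P_\lambda\|$, and let $\Pi$ be symmetrization in all variables. On $\cH$ we have
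\[
\cY':=\cY-1+\theta=\cD+\theta N\Pi ,
\]
so on $\cH_\lambda$ the operator $\cY'$ is a rank-one perturbation of $\cD$. Denote by $h_q$ and $f_p$ unit eigenvectors of $\cD$ and $\cY'$ in $\cH_\lambda$, with eigenvalues $q$ and $p$. The $f_p$ correspond to the addable boxes of $\lambda$, and the $h_q$ with $q>0$ to the removable ones. It helps to picture row $i$ as occupying the interval $[x_i,x_i+\theta]$. Consecutive runs are then separated by \emph{gaps} $[p,q]$ of integer length. If $\lambda_N=0$ and $t=\lambda_1+\theta N$, then
\[
R(u):=\frac{\det(u-\cD)}{\det(u-\cY')}=\frac u{u-t}\prod_{\text{gaps }[p,q]}\frac{u-q}{u-p}.
\]
The rank-one determinant formula gives $\theta N|\ip{f_p}{\hat P_\lambda}|^2=\Res_pR$ and $\theta N|\ip{h_q}{\hat P_\lambda}|^2=-\Res_qR^{-1}$. Therefore
\begin{equation}\label{eq:overlap}
|\ip{h_q}{f_p}|^2=\frac{\Res_pR\cdot(-\Res_qR^{-1})}{(p-q)^2}.
\end{equation}

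We also need two formulas from \cite[Chapter VI]{Mac}. With $c(i,j)=j-1-\theta(i-1)$ and the Cauchy coefficients $b_\lambda=1/b'_{\lambda'}$,
\begin{equation}\label{eq:norm}
\|P_\lambda\|_0^2=\frac1{b_\lambda}\prod_{\square\in\lambda}\frac{\theta N+c(\square)}{\theta N+1-\theta+c(\square)} .
\end{equation}
For the elementary symmetric polynomials this reads
\[
\|e_l\|_0^2=\|e_{N-l}\|_0^2=\prod_{i<l}\frac{1+\theta i}{\theta+\theta i}\cdot\frac{\theta(N-i)}{\theta(N-i)+1-\theta}\le C(1+l)^C .
\]
In the orthonormal basis the Pieri rule is $e_l\hat P_\lambda=\sum_{|I|=l}A_I(\lambda)\hat P_{\lambda+\one_I}$. The sum is over the sets of rows $I$ for which $\lambda+\one_I$ is a partition, $A_I>0$, and
\begin{equation}\label{eq:pieri}
A_I(\lambda)^2=\prod_{i\in I}\frac{x_i+1}{x_i+1+m}\ \prod_{i\in I,\,j\notin I}\Big(1+\frac{\theta(1-\theta)}{(x_i-x_j)(x_i-x_j+1)}\Big).
\end{equation}

\subsection{The truncated ensembles of higher rank}

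Let $E^i_{ab}$ be the matrix units acting on the $i$-th factor of $(\C^M)^{\otimes N}$. For $\sigma\in S_N$ let $\hat\sigma$ permute the factors, with $\hat\sigma E^i_{ab}\hat\sigma^{-1}=E^{\sigma(i)}_{ab}$, and let $\Omega_{ij}$ exchange factors $i$ and $j$. For $U$ in the span of the $\hat\sigma$, put $Q_{ij}U=\sum_{a,b}E^i_{ab}UE^j_{ba}$. Consider the system
\begin{equation}\label{eq:KZ}
\begin{split}
\theta^{-1}dU={}&\sum_{i<j}\Big((1-\Omega_{ij})U\,d\log(z_i-z_j)+U(1-\Omega_{ij})\,d\log(\bar z_i-\bar z_j)\Big)\\
&+\sum_{i\ne j}(Q_{ij}-1)U\,d\log(1-z_i\bar z_j)+\sum_i(Q_{ii}-M)U\,d\log(1-z_i\bar z_i).
\end{split}
\end{equation}
Since $U$ commutes with $\sum_jE^j_{ab}$, we have $\sum_jQ_{ij}U=(M+\sum_{j\ne i}\Omega_{ij})U$ and $\sum_iQ_{ij}U=U(M+\sum_{i\ne j}\Omega_{ij})$. These identities show that \eqref{eq:KZ} is M\"obius invariant. They also show that, up to a scalar gauge factor, it is the KZ connection of $\mathfrak{gl}_M$ with the vector representation at the points $z_i$ and its dual at the points $1/\bar z_i$. In particular it is flat \cite{EFK}.

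\begin{lemma}\label{lem:U}
Let $\mathcal X_N$ be the set of $N$-tuples of distinct points of $\ol\D$, and put $U_0=1$. There are unique real-analytic functions $U=U_N$ on $\mathcal X_N$ that solve \eqref{eq:KZ} in the interior and equal $1_i\otimes U_{N-1}((z_j)_{j\ne i})$ when $|z_i|=1$. They are M\"obius invariant and permutation equivariant. Moreover $U\ge0$ and $\tr U\le M^N$.
\end{lemma}
\begin{proof}
We use induction on $N$, starting from $U_1=1$. Treat $z$ and $\bar z$ as independent, and put $\varepsilon_i=1-z_i\bar z_i$. The residue of the system at $\varepsilon_i=0$ is $\theta(Q_{ii}-M)$. As $Q_{ii}U=1_i\otimes\tr_iU$, these residues commute, are nonpositive, and have kernels $\{1_i\otimes U'\}$. If $U=1_i\otimes U'$, then $Q_{ij}U=U\Omega_{ij}$ and $Q_{ji}U=\Omega_{ij}U$. Along $\varepsilon_i=0$ the terms of \eqref{eq:KZ} that involve $i$ therefore add up to $[U,\sum_{j\ne i}\Omega_{ij}]\,d\log z_i=0$. What remains is the system for $N-1$ points.

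Take a point of $\mathcal X_N$ at which $I=\{i:|z_i|=1\}$ is not empty. Complete $(\varepsilon_i)_{i\in I}$ to local coordinates $(\varepsilon,y)$, and let $\mathcal E=\sum_{i\in I}\varepsilon_i\partial_{\varepsilon_i}$. The equation $\nabla_{\mathcal E}U=0$ has a regular singularity with nonpositive exponents. By the Frobenius method it has a unique holomorphic solution equal to $1_I\otimes U_{N-|I|}$ at $\varepsilon=0$. If $\xi=\partial_y$ or $\xi=\varepsilon_i\partial_{\varepsilon_i}$, then $\nabla_\xi U$ solves the same equation, by flatness, and vanishes at $\varepsilon=0$. So $U$ solves \eqref{eq:KZ}.

The restriction of this solution to $\varepsilon_i=0$ lies in the kernel of the residue and solves the smaller system, so it is $1_i\otimes U_{N-1}$. Hence the local solutions agree near the boundary $\partial\mathcal X_N$. For $N\ge2$, rays from the origin identify $\mathcal X_N$ with $\partial\mathcal X_N\times(0,1]$, so parallel transport along rays extends the solution to $\mathcal X_N$. Uniqueness gives the symmetries.

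Along a ray $z=e^{-\tau}z^0$ with $z^0\in\partial\mathcal X_N$, the system becomes
\[
\partial_\tau U=-HU-UH-cU+2\theta\sum_{k\ge1}\sum_{a,b}J^k_{ab}U(J^k_{ab})^*,
\]
where $H=\theta\sum_{i<j}(1-\Omega_{ij})$, $J^k_{ab}=\sum_iz_i^kE^i_{ab}$, and $c$ is a real scalar. This is of Lindblad's form \cite{Li}, so its flow preserves positivity. Also
\[
\partial_\tau\tr U=-2\theta\sum_{i<j}\frac{1-|z_iz_j|^2}{|1-z_i\bar z_j|^2}\tr\big((1-\Omega_{ij})U\big),
\]
which is nonpositive when $U\ge0$. The flow from any time $\tau_0>0$ is thus positive and does not increase traces, so it is bounded uniformly in $\tau_0$. Letting $\tau_0\to0$ and using the induction hypothesis at $z^0$ gives $U\ge0$ and $\tr U\le M^N$.
\end{proof}

For $\sigma\in S_N$ and $z\in\D^N$ write $w_i=\bar z_{\sigma(i)}$, and define
\[
V_\sigma=\tr(\hat\sigma U)\prod_i(1-|z_i|^2)^m\prod_{i\ne j}(1-z_i\bar z_j)^\theta,\qquad W_\sigma=\frac{\sgn(\sigma)V_\sigma}{\prod_i(1-z_iw_i)} .
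\]
By Lemma \ref{lem:U}, $|W_\sigma|\le C_N\prod_i(1-|z_i|^2)^{m-1}$, which is integrable. Writing $z\pi=(z_{\pi(i)})_i$, we have $W_\sigma(z\pi)=W_{\pi\sigma\pi^{-1}}(z)$. For each $z$ the matrix
\begin{equation}\label{eq:psd}
\big(W_{\tau\pi^{-1}}(z)\big)_{\pi,\tau\in S_N}
\end{equation}
is positive semidefinite. Indeed, up to signs and a positive factor it is the entrywise product of the Gram matrix $\tr(\hat\pi^*U\hat\tau)$ with the $N$ Szeg\H o kernels $(1-z_{\pi(i)}\bar z_{\tau(i)})^{-1}$. This remains true if one Szeg\H o kernel is left out. In particular $\sum_\sigma W_\sigma\ge0$. Its integral $Z$ is positive, since $W_{\rm id}$ dominates when the $z_i$ approach distinct points of the circle.

A function $X(z,w)$, with $w$ a rearrangement of $\bar z$, is a function on $N!$ copies of $\ol\D^N$ indexed by $\sigma$. For such functions, and for bounded measurable $f,g$ on $\D^N$, put
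\[
\cI[X]=\frac1Z\sum_\sigma\int_{\D^N}X(z,w)W_\sigma(z)\,dz,\qquad \ip fg=\cI\big[f(z)\ol{g(\bar w)}\big],\qquad [f,g]=\ip fg-\ip{z_1f}{z_1g}.
\]
We will see that $\ip\cdot\cdot$ extends the form of Section \ref{sec:jack}. The functional $\cI$ is invariant under simultaneous permutations of $z$ and $w$. Averaging over these and using \eqref{eq:psd} shows that $\ip\cdot\cdot$ and $[\cdot,\cdot]$ are positive semidefinite, with $[f,f]\le\|f\|^2$. Symmetric functions can be moved from one argument to the other.

On the copy $\sigma$, let $\partial_{w_1}$ denote the Wirtinger derivative in $\bar z_{\sigma(1)}$. Let $D^z_1$ and $D^w_1$ be the Dunkl operators acting on $z$ and on $w$.

\begin{lemma}\label{lem:ibp}
If $X$ is $C^1$ on each copy of $\ol\D^N$, then
\begin{align}
\cI[(1-z_1w_1)D_1^zX]&=m\,\cI[w_1X],\label{eq:I}\\
\cI[(1-z_1w_1)D_1^wX]&=m\,\cI[z_1X],\label{eq:Ibar}\\
\cI[(z_1D_1^z-w_1D^w_1)X]&=0.\label{eq:II}
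\end{align}
\end{lemma}
\begin{proof}
The trace $\tr(\hat\sigma Q_{1\sigma(j)}U)$ equals $\tr(\hat\sigma\Omega_{1j}U)$ for $j\ne1$ and $M\tr(\hat\sigma U)$ for $j=1$. So \eqref{eq:KZ} gives
\[
\partial_{z_1}V_\sigma=\theta\sum_{j>1}\Big(\frac{V_\sigma-V_{\sigma s_{1j}}}{z_1-z_j}-\frac{w_jV_{\sigma s_{1j}}}{1-z_1w_j}\Big)-\frac{mw_1V_\sigma}{1-z_1w_1}.
\]
For $Y(z,w)=(1-z_1w_1)W_\sigma(z)$ this says $\partial_{z_1}Y=\theta\sum_{j>1}(Y+s^z_{1j}Y)/(z_1-z_j)-mw_1W_\sigma$. As a function of $z_1$, $Y$ is bounded and vanishes on the circle. Also $W_\sigma/|z_i-z_j|$ is integrable. Integration by parts gives \eqref{eq:I}, and \eqref{eq:Ibar} is its complex conjugate.

Let $\cN=z_1D_1^z-w_1D_1^w$ and $S=\theta\sum_{j>1}(s^z_{1j}-s^w_{1j})$. Subtracting \eqref{eq:Ibar} for $w_1X$ from \eqref{eq:I} for $z_1X$ gives $\cI[(1-z_1w_1)(\cN+S)X]=0$. We have $\cN(z_1w_1X)=z_1w_1(\cN+S)X$, and $\cI[SX]=0$ by permutation invariance. Hence $\cI[\cN X]=\cI[\cN(z_1w_1X)]=\cI[\cN((z_1w_1)^lX)]$ for every $l$. The derivatives of $(z_1w_1)^l$ cancel in $\cN$, so the last expression tends to zero by dominated convergence.
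\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
For polynomials, \eqref{eq:I} with $X=f(z)\ol{g(\bar w)}$ is \eqref{eq:rec}, and rotation invariance gives $\ip f1=f(0)$. By Lemma \ref{lem:form} our two definitions of $\ip\cdot\cdot$ agree. So the density $Z^{-1}\sum_\sigma W_\sigma$ satisfies \eqref{eq:orth}. Uniqueness follows from the Stone--Weierstrass theorem. If $M=1$, then $U=1$, and the Cauchy determinant gives \eqref{eq:KK}.

For $\beta=1,2,4$ we use the following result of \cite{FK}. Polynomials on complex symmetric, general or self-dual matrices of size $N$ split into irreducible spaces indexed by $\lambda$. The space $\lambda$ is generated by a product of principal minors and contains $P_\lambda$ of the eigenvalues. These spaces are orthogonal for the circular ensemble. On the space $\lambda$, the squared $L^2$ norm of the circular ensemble is the squared Fock norm divided by $\prod_i(1+\theta(N-i))_{\lambda_i}$. Viewing a polynomial as a function of a corner of a matrix of size $N+M$ changes neither $\lambda$ nor the Fock norm. Its squared $L^2$ norm is therefore multiplied by $\fm(\lambda)$, which is \eqref{eq:orth}.
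\end{proof}

The next estimate controls a function on the region where $z_1$ is in the bulk. For $u$ holomorphic near $\ol\D^N$ and $\zeta\in\D$, let
\[
d(u;\zeta)=\frac1Z\sum_{\sigma(1)=1}\int u(z)\ol{u(\bar w)}\,W_\sigma(z)\big|_{z_1=\zeta}\,dz_2\cdots dz_N .
\]
This is nonnegative by \eqref{eq:psd}, is continuous in $\zeta$, and depends on $u$ only through its restriction to $z_1=\zeta$.

\begin{lemma}\label{lem:diag}
We have $\pi(1-|\zeta|^2)^2d(u;\zeta)\le m\|u\|^2$.
\end{lemma}
\begin{proof}
Let $g\in\ker D_1$, and let $\chi$ be smooth and nonincreasing on $[0,1]$, equal to $1$ near $0$ and to $0$ near $1$. Apply \eqref{eq:I} to $X=g(z)\ol{g(\bar w)}(1-\chi(|w_1|^2))/w_1$. The last factor is fixed by every $s^z_{1j}$, and its derivative $\partial_{z_1}$ is $-\chi'(|z_1|^2)\one_{\sigma(1)=1}$. Thus
\begin{equation}\label{eq:flux}
-\int_\D(1-|\zeta|^2)\chi'(|\zeta|^2)\,d(g;\zeta)\,d^2\zeta=m\ip g{(1-\chi(|z_1|^2))g}.
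\end{equation}
Shrinking the support of $\chi$ gives $\pi d(g;0)=m\|g\|^2$. The decomposition $\C[z]=\ker D_1\oplus z_1\C[z]$ and polynomial approximation now prove the claim at $\zeta=0$.

For a M\"obius map $\gamma$ we have $W_\sigma(\gamma z)=W_\sigma(z)\prod_i|\gamma'(z_i)|^{\nu-2}$, where $\nu=\theta(N-1)+1+m$. So $u^\gamma=(u\circ\gamma)\prod_i\gamma'(z_i)^{\nu/2}$ has the same norm as $u$, and $d(u^\gamma;0)=|\gamma'(0)|^2d(u;\gamma(0))$. Choose $\gamma(0)=\zeta$.
\end{proof}

\section{Limits of the eigenvalues}\label{sec:zeros}

In this section $\psi\ge0$ is a smooth function supported in $\{|z|\le r\}$, with $0<r<1$, and
\[
\varphi=\exp\Big(-\sum_i\psi(z_i)\Big),\qquad e(\lambda)=\ev\big[\varphi\,|\hat P_\lambda|^2\big].
\]
We write $\ev_N$ for $\ev$ when the size matters. Constants $C$ depend only on $\beta$, $M$ and $\psi$. We will show that $\ev_N\varphi$ converges.

\subsection{Tightness and rectangular tilts}

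Put $\Phi(x)=\prod_i(x-z_i)$ and $\Psi(x)=\prod_i(1-xz_i)$, so that $B_N(x)=\Phi(x)/\ol{\Psi(\bar x)}$. By \eqref{eq:orth} and telescoping,
\begin{equation}\label{eq:det}
\ev|B_N(0)|^{2k}=\fm(k^N)=\prod_{j=0}^{M-1}\frac{(1+\theta j)_k}{(1+\theta(N+j))_k}\sim c_k(\theta N)^{-kM}.
\end{equation}
Hence $|B_N(0)|^2$ is distributed as a product of independent Beta$(1+\theta j,\theta N)$ variables, $0\le j<M$.

\begin{lemma}\label{lem:tight}
Fix $n\ge0$. Let $\lambda=(K^{N-n},0^n)$, where $K\ge1$ or $K=n=0$, and put $a_\lambda^2=\prod_{i\le N-n}(x_i+1)/(x_i+1+m)$. Under $|\hat P_\lambda|^2\mu_N$, the second moments of $\Psi(x)$ and $\Phi(x)/a_\lambda$ are bounded on compact subsets of $\D$, uniformly in $N$ and $K$. The functions $B_N/a_\lambda$ are tight.
\end{lemma}
\begin{proof}
In the Pieri rule for $\lambda$, the set $I$ consists of the first $l_1$ upper rows and the first $l_2\le n$ empty rows. In the second product of \eqref{eq:pieri}, the pairs of upper rows contribute $\|e_{l_1}\|_0^2$ in $N-n$ variables. The other pairs contribute at most a constant depending on $n$. The first product is at most $1$, and it is at most $C(1+l)^Ca_\lambda^2$ if $|I|=N-l$. So the $l$-th Taylor coefficients of $\Psi$ and $\Phi/a_\lambda$ have second moments bounded by a polynomial in $l$. This proves the bound, and the tightness of these two functions. Since $\Psi(0)=1$ and $\Psi$ has no zeros in $\D$, Hurwitz's theorem shows that $1/\Psi$ is tight as well.
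\end{proof}

In particular $F_N=(\theta N)^{M/2}B_N$ is tight under $\mu_N$. By \eqref{eq:det}, its subsequential limits are almost surely nonzero at $0$. Jensen's formula for $\Phi$ shows that the number of points in a compact subset of $\D$ is bounded in $L^2$.

\begin{proposition}\label{prop:rect}
For every $n\ge1$, $\ \lim_{K\to\infty}\limsup_{N\to\infty}|e(K^{N-n},0^n)-\ev_n\varphi|=0$.
\end{proposition}
\begin{proof}
Let $K\to\infty$ and $N\ge K$, and put $\lambda=(K^{N-n},0^n)$. A fixed joint moment of the Taylor coefficients of $B_N/a_\lambda$ under the tilt is a finite sum of terms $\ip{f\hat P_\lambda}{g\hat P_\lambda}$. Here $f$ and $g$ are products of boundedly many factors $e_l$ and $e_{N-l}/a_\lambda$, with $l$ bounded. Expand by \eqref{eq:pieri}. The number of terms is bounded uniformly in $N$ and $K$.

The $N-n$ upper rows have $x_i\ge K$ and spacing at least $\theta$, while the $n$ lower rows have bounded $x_j$. So the pairs joining the two groups contribute $1+O(1/K)$. In the first product of \eqref{eq:pieri}, the upper rows contribute $1+O(1/K)$ for a factor $e_l$, and $a_\lambda^2(1+O(1/K))$ for a factor $e_{N-l}$. What is left is the Pieri coefficient of the upper rows with $m=0$, times that of the lower rows. These are bounded, because the pair factors are $1+O((i-j)^{-2})$.

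Up to $O(1/K)$, our moment is therefore the corresponding moment for the union of a C$\beta$E of size $N-n$ and an independent sample of $\mu_n$. The Blaschke product of that union is $B_n$ times an independent uniform phase. It is bounded by $1$, so its Taylor coefficients are determined by their moments. With Lemma \ref{lem:tight}, it follows that $B_N/a_\lambda$ converges in law to this function. Hurwitz's theorem finishes the proof.
\end{proof}

\subsection{Commutator estimates}

Let $\varphi_1=\partial_{z_1}\varphi=-\varphi\,\partial\psi(z_1)$. For $u,v\in\cH$ define
\[
\alpha(u)=\sup_{|\zeta|\le r}\operatorname{dist}\big(u,(z_1-\zeta)\cH\big)\le\|u\|,\qquad \delta(v)=\sum_{i\ge0}r^i\|\cY^{-1}z_1^iv\| .
\]
Roughly, $\alpha(u)$ measures the part of $u$ in which $z_1$ lies in the bulk, and $\delta(v)$ is small if $v$ has large $\cY$-eigenvalues.

\begin{lemma}\label{lem:pair}
For $u,v\in\cH$ and $l\ge0$,
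\[
|[z_1^l\varphi_1u,v]|\le Cr^l\alpha(u)\|\cY^{-1}v\|,\qquad |\ip{z_1^l\varphi_1u}v|\le C\alpha(u)\delta(v).
\]
\end{lemma}
\begin{proof}
Lemma \ref{lem:diag} gives $d(u;\zeta)\le C\alpha(u)^2$ for $|\zeta|\le r$. Since $|\partial\psi|^2\le C\psi$, the quantity $\varphi\sum_i|\partial\psi(z_i)|^2$ is bounded by $C$. In the form \eqref{eq:psd}, split a vector according to the value of $\pi(1)$ and apply the Cauchy--Schwarz inequality to this splitting. The diagonal blocks are those with $\sigma(1)=1$, so we obtain
\begin{equation}\label{eq:inner}
\|\varphi^{1/2}\partial\psi(z_1)z_1^lu\|^2\le Cr^{2l}\int_{|\zeta|\le r}d(u;\zeta)\,d^2\zeta\le Cr^{2l}\alpha(u)^2 .
\end{equation}
Let $A=z_1^l\varphi_1u$ and $g=z_1\cY^{-1}v$. Then $D_1g=v$ and $\|g\|\le\|\cY^{-1}v\|$. Formula \eqref{eq:Ibar} for $A(z)\ol{g(\bar w)}$ reads
\begin{equation}\label{eq:gain}
[A,v]=m\ip{z_1A}g-\cI\big[(1-z_1w_1)z_1^l\,\Xi\,u(z)\ol{g(\bar w)}\big],
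\end{equation}
where
\[
\Xi=\partial_{w_1}\partial_{z_1}\varphi=\varphi\,\partial\psi(z_1)\ol{\partial\psi(\bar w_1)}-\varphi\,\one_{\sigma(1)=1}\,\partial\bar\partial\psi(z_1).
\]
The first term of \eqref{eq:gain}, and the contribution of the first term of $\Xi$, are at most $Cr^l\alpha(u)\|g\|$ by \eqref{eq:inner}. The second term of $\Xi$ contributes at most $Cr^l\int_{|\zeta|\le r}(d(u;\zeta)d(g;\zeta))^{1/2}d^2\zeta$, which obeys the same bound. This proves the first inequality. The second follows from $\ip Av=\sum_{i\ge0}[z_1^iA,z_1^iv]$.
\end{proof}

We now derive the two identities by which a box is added to $\lambda$.

First let $f\in\cH_\lambda$ be a unit vector with $\cY f=xf$, and let $h=z_1f/\|z_1f\|\in\cH_{\lambda+\square}$. Formula \eqref{eq:I} for $\varphi\,z_1f(z)\ol{f(\bar w)}$ says that $x[\varphi f,f]+[\varphi_1z_1f,f]=m\ip{\varphi z_1f}{z_1f}$. By \eqref{eq:contr}, $\|z_1f\|^2=x/(x+m)$. So Lemma \ref{lem:pair} gives
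\begin{equation}\label{eq:raise}
|\ip{\varphi h}h-\ip{\varphi f}f|=x^{-1}|[\varphi_1z_1f,f]|\le C\alpha(h)x^{-2}.
\end{equation}

Next consider the form $T(u,v)=\ip{\varphi u}v-e(\lambda)\ip uv$ on $\cH_\lambda$. Since $\varphi$ commutes with $\Pi$, it vanishes if either argument is $\hat P_\lambda$. By \eqref{eq:II},
\[
T(\cD u,v)-T(u,\cD v)=\ip u{z_1\varphi_1v}-\ip{z_1\varphi_1u}v=:\Gamma(u,v),
\]
and Lemma \ref{lem:pair} gives
\begin{equation}\label{eq:Gamma}
|\Gamma(u,v)|\le C\big(\alpha(u)\delta(v)+\alpha(v)\delta(u)\big).
\end{equation}
As $\cD f_p$ differs from $pf_p$ by a multiple of $\hat P_\lambda$, we get $(q-p)T(h_q,f_p)=\Gamma(h_q,f_p)$. Put $\tau(q,p)=T(h_q,f_p)\ip{f_p}{h_q}$. Expanding in the two orthonormal bases gives
\begin{equation}\label{eq:switch}
T(f_p,f_p)=\sum_q\tau(q,p),\qquad T(h_q,h_q)=\sum_p\tau(q,p),\qquad |\tau(q,p)|=\frac{|\ip{h_q}{f_p}|\,|\Gamma(h_q,f_p)|}{|q-p|}.
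\end{equation}

\subsection{Building the rectangle}

Let $n$ be so large that $s:=\theta n\ge1$ and $r(1+m/s)\le(1+r)/2$. Let $N>n$ and $L=N-n$. We fill the rectangle column by column, through the shapes
\[
\lambda^{k,j}=\big((k+1)^j,k^{L-j},0^n\big),\qquad k\ge0,\quad 0\le j\le L,\qquad \lambda^{k,L}=\lambda^{k+1,0}.
\]
Put
\[
b=s+k,\qquad y=\theta(L-j),\qquad \eta=b+y,\qquad J=\theta j+1,\qquad t=\eta+J .
\]
For $k\ge1$ and $0<j<L$, the shape $\lambda^{k,j}$ has the gaps $[s,b]$ and $[\eta,\eta+1]$. As $j$ grows, the second gap travels down and merges with the first. In all cases
\[
R(u)=\frac{u(u-b)(u-\eta-1)}{(u-s)(u-\eta)(u-t)} .
\]
When $j=L$ the vectors $h_b,f_\eta$ are absent. When $j=0$ the vectors $h_{\eta+1},f_t$ are absent. When $k=0$ and $j<L$ the vectors $h_b,f_s$ are absent. We omit terms that refer to absent vectors. From \eqref{eq:overlap},
\begin{align}
|\ip{h_{\eta+1}}{f_s}|^2&=\frac{k}{y+k}\cdot\frac{s(J-1)}{(\eta+1)(y+1)(t-s)}\le\frac{s}{b(y+1)},\label{eq:o1}\\
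|\ip{h_{\eta+1}}{f_t}|^2&=\frac{(y+k+1)\,t\,(t-b)}{(y+1)(\eta+1)(t-s)J}\le(k+1)\Big(\frac1\eta+\frac1J\Big),\label{eq:o2}\\
|\ip{h_b}{f_\eta}|^2&=\frac{\eta k(y+J)}{b(y+k)(y+1)J}\le\frac1y+\frac1J,\label{eq:o3}\\
|\ip{h_0}{f_\eta}|^2&=\frac{y\,s\,t}{(y+k)\,b\,(\eta+1)J}\le\frac sb\Big(\frac1\eta+\frac1J\Big).\label{eq:o4}
\end{align}
In \eqref{eq:o1}, read $k/(y+k)$ as $1$ if $y=k=0$.

\begin{lemma}\label{lem:est}
Let $\lambda=\lambda^{k,j}$.
\begin{enumerate}
\item[(a)] Every unit vector $v\in\cH_\lambda$ satisfies $\delta(v)\le C/s$.
\item[(b)] If $v$ is $h_b$, $f_\eta$ or $h_{\eta+1}$, then $\delta(v)\le C(sb)^{-1/2}$ and $\alpha(v)\le C(\sqrt s/b+J^{-1/2})$.
\item[(c)] For fixed $n$, $k$ and $j\ge1$, $\delta(h_{\eta+1})+\delta(f_t)\to0$ as $N\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
The shapes that occur in $z_1^iv$ have at most $L+i$ nonempty rows. On them $\cY\ge1+\theta(n-i-1)_+\ge s/(C(1+i))$, which proves (a).

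\emph{The bound on $\delta$ in (b).} By (a) we may assume $k\ge1$. Let $\mathsf S$ be the orthogonal projection onto the span of the vectors $f_p$, over all shapes, whose box lies below row $L$. Consider a shape $\mu\supset\lambda$ with exactly $L$ nonempty rows, and put $t_\mu=\mu_1+\theta N$. On $\cH_\mu$, $\mathsf S$ is the projection onto $f_s$. By \eqref{eq:overlap},
\[
|\ip{h_0}{f_s}|^2=\frac{t_\mu}{t_\mu-s}\cdot\frac{\mu_L}{s+\mu_L}\prod_{\text{other gaps}}\frac{(q-s)p}{(p-s)q}\ge\frac kb .
\]
So $\|\mathsf Su\|^2\le(s/b)\|u\|^2$ for $u\in\cH_\mu$ orthogonal to $h_0$, that is, for $u\in\cH_\mu\cap z_1\cH$. The same bound holds for $v$. By induction and \eqref{eq:contr}, $z_1^iv$ differs from $((1-\mathsf S)z_1)^i(1-\mathsf S)v$ by a vector of norm at most $(i+1)\sqrt{s/b}$. The vector $((1-\mathsf S)z_1)^i(1-\mathsf S)v$ has $\cY$-spectrum in $[b,\infty)$. Hence
\[
\|\cY^{-1}z_1^iv\|\le b^{-1}+C(1+i)^2(sb)^{-1/2},
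\]
and we sum over $i$.

\emph{Part (c).} Use the same decomposition, with $i$ fixed. The main part now has $\cY$-spectrum above $\theta(N-j-i-1)$. If $k=0$ there is no remainder for large $N$. If $k\ge1$, the remainder comes from overlaps of $f_s$ with vectors $h_q$ for which $q=\theta N+O(1)$. These tend to zero by \eqref{eq:overlap}, because $\Res_sR=O(1/N)$ and $-\Res_qR^{-1}\le\theta N$. Dominated convergence gives (c).

\emph{The bound on $\alpha$.} Put $v_0=v$ and write $v_l=g_l+z_1v_{l+1}$ with $g_l\in\ker D_1$. Then $v\equiv\sum_l\zeta^lg_l$ modulo $(z_1-\zeta)\cH$, so $\alpha(v)\le\sum_lr^l\|g_l\|$. The term $\|g_0\|=|\ip v{h_0}|$ is zero or is bounded by \eqref{eq:o4}.

For $l\ge1$, $v_l$ is a combination of vectors $f_p\in\cH_\mu$, where $\mu\subset\lambda$, $|\lambda/\mu|=l$, and the box of $f_p$ belongs to $\lambda/\mu$. Such vectors have $\cY$-eigenvalue at least $s$, so \eqref{eq:contr} gives $\|v_l\|^2\le(1+m/s)^l$. There are at most $l$ of them for each $\mu$. It therefore suffices to prove that each satisfies
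\begin{equation}\label{eq:amp}
|\ip{h_0}{f_p}|^2\le C(1+l)^3(s/b^2+1/J).
\end{equation}
This is trivial if $j\le2l$, so let $j>2l$. The box lies in a row $i>j-l$. Thus $p$ is the left end of a gap $[p,q]$, and $t_\mu-p\ge\theta(j-l)\ge J/C$. Also $p\ge\max(s,b-l)\ge b/(1+l)$. We have
\[
\Res_pR=\frac p{t_\mu-p}\,(q-p)\prod_{\text{other gaps}}\frac{q'-p}{p'-p},\qquad -\Res_0R^{-1}=t_\mu\prod_{\text{gaps}}\frac{p'}{q'} .
\]
In the first product, the gaps below $p$ give factors less than $1$. By induction over the gaps above $p$, the remaining factors times $q-p$ are at most the total length of the gaps above $p$, including $[p,q]$. That length is $\mu_1-\mu_i\le l+1$.

For the second product, cut the gaps into unit intervals. At most $n+l$ rows of $\mu$ are shorter than $k$. So for $a\le k$, the $a$-th unit interval starts at or below $s'+a-1$, where $s'=\theta(n+l)$. The second product is therefore at most $s'/(s'+k)\le(1+l)s/b$. Altogether
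\[
|\ip{h_0}{f_p}|^2\le(1+l)^2\,\frac sb\Big(\frac1p+\frac1{t_\mu-p}\Big),
\]
which gives \eqref{eq:amp}.
\end{proof}

\begin{proposition}\label{prop:column}
For all large $n$ and all $K\ge1$,
\[
\limsup_{N\to\infty}|e(K^{N-n},0^n)-\ev_N\varphi|\le Cn^{-1/2}.
\]
\end{proposition}
\begin{proof}
Fix $k$, and follow the vectors $f_\eta$ and $h_{\eta+1}$ through column $k+1$. Up to a scalar, multiplication by $z_1$ takes the vector $f_\eta$ of $\lambda^{k,j-1}$ to the vector $h_{\eta+1}$ of $\lambda^{k,j}$. Let $\rho_j$ be the resulting change in $\ip{\varphi v}v$. Within $\lambda^{k,j}$ we pass from $h_{\eta+1}$ to $f_\eta$ by \eqref{eq:switch}. The term $\tau(\eta+1,\eta)$ occurs for both vectors and cancels. Hence
\[
e(\lambda^{k+1,0})-e(\lambda^{k,0})=\sum_{j=0}^{L-1}\big(\tau(0,\eta)+\tau(b,\eta)\big)+\sum_{j=1}^L\big(\rho_j-\tau(\eta+1,s)-\tau(\eta+1,t)\big).
\]

Call a term negligible if it is $O(J^{-1/2}(y+1)^{-1})$, with a constant that may depend on $n$ and $k$. Negligible terms sum to $O(N^{-1/2}\log N)$. By \eqref{eq:Gamma} and Lemma \ref{lem:est},
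\[
|\Gamma(h_{\eta+1},f_s)|+|\Gamma(h_0,f_\eta)|\le C\big((sb)^{-1/2}+J^{-1/2}\big),\qquad |\Gamma(h_b,f_\eta)|\le C\big(b^{-3/2}+J^{-1/2}\big).
\]
Combining these with \eqref{eq:raise}, \eqref{eq:switch} and \eqref{eq:o1}--\eqref{eq:o4}, we find, up to negligible terms,
\begin{align*}
|\rho_j|&\le C\sqrt s\,b^{-1}\eta^{-2}, & |\tau(\eta+1,s)|&\le Cb^{-1}(y+1)^{-1/2}(y+k+1)^{-1},\\
|\tau(b,\eta)|&\le Cb^{-3/2}y^{-3/2}, & |\tau(0,\eta)|&\le Cb^{-1}\eta^{-3/2}.
\end{align*}
Each of these four bounds has sum over $j$ at most $Cb^{-1}(k+1)^{-1/2}$.

For the remaining term, \eqref{eq:o2} gives
\[
|\tau(\eta+1,t)|\le\sqrt{k+1}\,(\eta^{-1/2}+J^{-1/2})\,(\theta j)^{-1}\,|\Gamma(h_{\eta+1},f_t)| .
\]
The last factor is bounded, and it tends to zero for each fixed $j$ by Lemma \ref{lem:est}(c). So the sum of these terms tends to zero as $N\to\infty$. We conclude that
\[
\limsup_{N\to\infty}|e(\lambda^{k+1,0})-e(\lambda^{k,0})|\le\frac C{(s+k)\sqrt{k+1}} .
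\]
The sum of the right side over all $k\ge0$ is at most $Cs^{-1/2}$, and $e(\lambda^{0,0})=\ev_N\varphi$.
\end{proof}

\subsection{The limiting point process}

\begin{proposition}\label{prop:points}
The points of $\mu_N$ converge in law to a M\"obius invariant point process $\Lambda$ on $\D$. Its expected number of points in $\{|z|^2\le\rho\}$ is at least $M\rho/(1-\rho)$.
\end{proposition}
\begin{proof}
Propositions \ref{prop:rect} and \ref{prop:column} give $\limsup_N|\ev_N\varphi-\ev_n\varphi|\le Cn^{-1/2}$. So the Laplace functionals converge. The point processes are tight, and hence they converge in law.

\emph{Invariance.} On polynomials of degree $i$ we have $\cY=\theta N+O(1+i)$ and $\cY\ge1$. Hence $\theta N\cY^{-1}z_1^i-z_1^i\to0$ in norm for each $i$, and $\theta N\|\cY^{-1}z_1^i\|\le C(1+i)$. For fixed $l\ge0$, apply \eqref{eq:gain} to each term of $\ip{z_1^l\varphi_1}1=\sum_i[z_1^{l+i}\varphi_1,z_1^i]$, and multiply by $\theta N$. In the $i$-th term we may replace $\theta Ng$ by $z_1^{i+1}$, at a cost $o(1)$. The first term of \eqref{eq:gain} then tends to zero, by Lemma \ref{lem:pair}. By dominated convergence and $\sum_i(1-z_1w_1)z_1^iw_1^{i+1}=w_1$,
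\[
\theta\,\ev_N\sum_iz_i^l\partial_{z_i}\varphi=\theta N\ip{z_1^l\varphi_1}1=-\cI[z_1^lw_1\Xi]+o(1).
\]
Subtract the complex conjugate of the case $l=2$ from the case $l=0$. This gives
\[
\theta\,\ev_N\sum_i(\partial_{z_i}-\bar z_i^2\partial_{\bar z_i})\varphi=-\cI[(1-z_1w_1)w_1\Xi]+o(1)=-m\,\cI[w_1^2\partial_{w_1}\varphi]+o(1),
\]
where we used \eqref{eq:I} for $X=w_1\partial_{w_1}\varphi$. The last term is $-m\ip1{z_1^2\varphi_1}=O(1/N)$.

The vector fields $c-\bar cz^2$ generate the M\"obius group. We have shown that the derivative of $\ev_N\varphi$ along each of their flows tends to zero. By Lemma \ref{lem:pair}, this derivative is bounded on compact time intervals. Integrating in time proves the invariance.

\emph{Intensity.} The function $(1-|\zeta|^2)/(1-\bar\zeta z_1)$ equals $1$ at $z_1=\zeta$. So Lemma \ref{lem:diag} gives $\pi d(1;\zeta)\le m\sum_l|\zeta|^{2l}\|z_1^l\|^2$. Inserting this in \eqref{eq:flux} with $g=1$, we get
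\[
\ev_N\sum_i\chi(|z_i|^2)\ge-\int_0^1\chi'(\rho)(1-\rho)\sum_l\rho^lN\big(1-\|z_1^l\|^2\big)\,d\rho .
\]
By \eqref{eq:contr}, $N(1-\|z_1^l\|^2)\to lM$. By Fatou's lemma, the lower limit of the right side is at least $-\int\chi'(\rho)M\rho(1-\rho)^{-1}d\rho$. The point counts are uniformly integrable, so the bound passes to $\Lambda$.
\end{proof}

\section{Limits of the Blaschke products}\label{sec:blaschke}

\subsection{Moments of subsequential limits}

\begin{proposition}\label{prop:moments}
Every subsequential limit $F$ of $F_N=(\theta N)^{M/2}B_N$ satisfies part (ii) of Theorem \ref{thm:main}. The right side of \eqref{eq:moments} is unchanged if $x,y$ are replaced by $\gamma x,\gamma y$ and the result is multiplied by $\prod_i\gamma'(x_i)^{M/2}\ol{\gamma'(y_i)}{}^{M/2}$.
\end{proposition}
\begin{proof}
Rotating the points by an angle $a/N$ turns $B_N(x)$ into $e^{ia}B_N(e^{-ia/N}x)$. This gives the invariance under phases. The law of $|F(0)|^2$ follows from \eqref{eq:det}.

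We compute the moments coefficient by coefficient, as power series in $x$ and $\bar y$. By the dual Cauchy identity \cite[VI.5]{Mac},
\[
\prod_{i\le k}\Phi(x_i)=\pm\sum_\mu(-1)^{|\mu|}P_{\hat\mu}(z)P'_{\mu'}(x),\qquad \hat\mu_i=k-\mu_{N+1-i},
\]
and $\|P_{\hat\mu}\|_0^2=\|P_\mu\|_0^2\to b'_{\mu'}$ by \eqref{eq:norm}. Also
\[
\frac{\fm(\hat\mu)}{\fm(k^N)}=\prod_{\square\in\mu}\frac{k+m-c(\square)}{k-c(\square)}=\frac{[M+k/\theta]_{\mu'}}{[k/\theta]_{\mu'}} .
\]
Hence $\fm(k^N)^{-1}\ev\prod_i\Phi(x_i)\ol{\Phi(y_i)}\to\cK_{M+k/\theta}(x,y)$.

To include the denominators, write
\[
\ev\prod_iB_N(x_i)\ol{B_N(y_i)}=\Big\langle\prod_i\frac{\Phi(x_i)}{\Psi(\bar y_i)},\prod_i\frac{\Phi(y_i)}{\Psi(\bar x_i)}\Big\rangle .
\]
Expand each argument by the Pieri rule with $m=0$, applying the factors $1/\Psi$ first. These add boundedly many boxes to the top rows. The final shapes differ from $(k^N)$ by a bounded diagram added at the top and a bounded diagram $\mu$ removed at the bottom. By \eqref{eq:pieri}, each coefficient converges to a factor for the top times a factor for the bottom. The ratio $\fm(\cdot)/\fm(k^N)$ converges to the function of $\mu$ displayed above.

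So after division by $\fm(k^N)$, the moment converges to $\mathcal T(x,y)\,\cK_{M+k/\theta}(x,y)$, where the top factor $\mathcal T$ does not depend on $M$. For the C$\beta$E, which is the case $M=0$, the function $B_N$ is a constant of modulus one. Thus $\mathcal T=1/\cK_{k/\theta}=\prod_{i,j}(1-x_i\bar y_j)^{1/\theta}$.

With \eqref{eq:det}, this gives \eqref{eq:moments} for the Taylor coefficients of $F$; the convergence of higher moments supplies uniform integrability. The ratio $[M+k/\theta]_\kappa/[k/\theta]_\kappa$ grows polynomially in $|\kappa|$, so the right side of \eqref{eq:moments} is analytic on $\D^k\times\D^k$. The Taylor series of $F$ therefore converges in every $L^{2k}$, and \eqref{eq:moments} holds pointwise.

Finally let $a=M+k/\theta$. By \eqref{eq:norm}, $\cK_a$ is the reproducing kernel of the symmetric polynomials for the form of Section \ref{sec:jack}, with $(N,\theta,m)$ replaced by $(k,1/\theta,M+1/\theta-1)$. Summing \eqref{eq:rec} over the variables shows that the adjoint of $\sum_i\partial_{x_i}$ for that form is $\sum_i(x_i^2\partial_{x_i}+ax_i)$. This is the infinitesimal form of the M\"obius covariance of $\cK_a$ with exponent $a/2$. The other factor in \eqref{eq:moments} is covariant with exponent $-k/(2\theta)$.
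\end{proof}

For an analytic function $G$, put $G^\natural(x)=c_1^{-1}(1-|x|^2)^M|G(x)|^2$. By Proposition \ref{prop:moments}, $\ev F^\natural(x)^k=c_k/c_1^k$ for every $x$. Evaluate \eqref{eq:moments} at $x=y=(\zeta,0)$, where only one-row partitions contribute. Euler's transformation and covariance then give
\begin{equation}\label{eq:two}
\ev F^\natural(x)F^\natural(y)=\frac{c_2}{c_1^2}\;{}_2F_1\Big(-M,\frac1\theta;\frac2\theta;\Big|\frac{x-y}{1-x\bar y}\Big|^2\Big).
\end{equation}
By the Chu--Vandermonde identity, this tends to $1$ as $|y|\to1$.

The zeros of $F$ have the law of $\Lambda$, by Hurwitz's theorem. Jensen's formula, rotation invariance and Proposition \ref{prop:points} give
\begin{equation}\label{eq:log}
\ev\log F^\natural(x)\ge\ev\log F^\natural(0)=:\ell>-\infty .
\end{equation}
The constant $\ell$ is the same for all subsequential limits.

\subsection{Recovering the function from its zeros}

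\begin{lemma}\label{lem:rigid}
Let $G_1,G_2$ be random analytic functions with almost surely the same zeros, and let $g_i(x)=a_i(1-|x|^2)^M|G_i(x)|^2$, with constants $a_i>0$. For $i=1,2$ assume that
\[
\ev g_i(x)=1,\qquad \sup_x\ev g_i(x)^2<\infty,\qquad \inf_x\ev\log g_i(x)>-\infty,\qquad \lim_{|y|\to1}\ev g_i(x)g_i(y)=1 .
\]
If the law of $g_2(x)$ does not depend on $x$, then $g_1=g_2$ almost surely.
\end{lemma}
\begin{proof}
The function $h=\log(g_1/g_2)$ is harmonic, and $\sup_x\ev|h(x)|<\infty$. So almost surely $h$ is the Poisson integral of a signed measure $h^*(t)\,dt+\varsigma(dt)$, with $\varsigma$ singular, and it has radial limits $h^*$ almost everywhere. The variables $h^+(x)\le\log^+g_1(x)+\log^-g_2(x)$ are uniformly integrable. Hence $\ev\int h^+(\rho e^{it})\,dt\to\ev\int(h^*)^+dt$ as $\rho\to1$. By monotone convergence, the same limit equals $\ev[\int(h^*)^+dt+\varsigma^+(\partial\D)]$. Thus $\varsigma\le0$.

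Fix $t$ such that the radial limit exists almost surely, and let $x_j\to e^{it}$ radially. The sequence $g_i(x_j)-1$ is bounded in $L^2$. Any weak limit point is orthogonal to every term of the sequence, so it is zero. Hence $g_i(x_j)\to1$ weakly in $L^2$. Let $Y$ be a bounded random variable supported where $h^*(t)$ is bounded. The difference $Y(g_1(x_j)-e^{h^*(t)}g_2(x_j))$ is bounded in $L^2$ and tends to zero in probability. It follows that $\ev Y=\ev[Ye^{h^*(t)}]$, and so $h^*=0$.

We conclude that $h\le0$, that is, $g_1\le g_2$. Their means are equal, so $g_1=g_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathfrak F$ be the set of laws of random analytic functions $G$ that are invariant under phases, have zeros distributed as $\Lambda$, satisfy \eqref{eq:two}, and satisfy
\[
\ev G^\natural(x)=1,\qquad \ev G^\natural(x)^3\le c_3/c_1^3,\qquad \ev\log G^\natural(x)\ge\ell\qquad\text{for all }x\in\D .
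\]
Every subsequential limit of $F_N$ belongs to $\mathfrak F$. This set is convex. It is also compact. Indeed, the moment bounds give tightness and uniform integrability. The logarithmic bound passes to limits by Fatou's lemma and keeps them from vanishing identically, so Hurwitz's theorem applies to their zeros.

By Proposition \ref{prop:points}, the M\"obius group acts on $\mathfrak F$ through $G\mapsto(\gamma')^{M/2}G\circ\gamma$. The stabilizer of a boundary point is solvable, hence amenable, so it fixes some element of $\mathfrak F$. Let $G_*$ have that law. The stabilizer is transitive on $\D$, so the law of $G_*^\natural(x)$ does not depend on $x$.

Given any $G$ with law in $\mathfrak F$, couple $G$ and $G_*$ so that they have the same zeros and are conditionally independent given the zeros. Lemma \ref{lem:rigid} gives $|G|=|G_*|$. By invariance under phases, $G\ed G_*$. So $\mathfrak F$ has a single element. This proves the convergence and (i), and Proposition \ref{prop:moments} gives (ii).

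For (iii), let $\mathbf U$ be the circular ensemble matrix of size $N+M$, with blocks $\mathbf T,\mathbf B,\mathbf C,\mathbf D$, where $\mathbf D$ is $M\times M$. Put $\mathbf S(x)=\mathbf D+x\mathbf C(1-x\mathbf T)^{-1}\mathbf B$. Taking a Schur complement gives
\[
\det\mathbf S(x)=\det\mathbf U\cdot\frac{\det(\mathbf T^*-x)}{\det(1-x\mathbf T)} .
\]
Since $\mathbf T^*\ed\mathbf T$, this is distributed as $B_N(x)$ up to a phase. If $\mathbf m_k$ is the $M\times M$ corner of $\mathbf U^k$, then $\sum_{k\ge1}\mathbf m_kx^{k-1}=\mathbf S(1-x\mathbf S)^{-1}$.

The eigenvectors of $\mathbf U$ are Haar distributed and independent of its eigenvalues $u_j$. Hence
\[
\mathbf m_k\ed\Sigma^{-1/2}\Big(\frac1N\sum_ju_j^kv_jv_j^*\Big)\Sigma^{-1/2},\qquad\Sigma=\frac1N\sum_jv_jv_j^*\to1,
\]
jointly in $k$, where the $v_j$ are independent standard real, complex or quaternion Gaussian $M$-vectors. For $k\ne0$ the sums $\sum_ju_j^k$ are bounded in $L^2$, by \eqref{eq:norm}. By the Lindeberg central limit theorem, the matrices $\sqrt{\theta N}\mathbf m_{k+1}$ converge jointly to $(A_k+iA_k')/\sqrt2$. The $k$-th Taylor coefficient of $\mathbf S$ is $\mathbf m_{k+1}+O(1/N)$ in probability. So $F$ agrees in law with the determinant in (iii) up to a phase. Both laws are invariant under phases, and therefore they coincide.
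\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:zeros}]
Convergence and invariance were proved in Proposition \ref{prop:points}. By (i), $\ev\log F^\natural(x)$ is constant, and Jensen's formula then gives the intensity. In the coupling above, $|G|$ and $|G_*|$ are equal and are conditionally independent given the zeros. So they are functions of the zeros.

Suppose that $\Lambda_{\beta,M}\ed\Lambda_{\beta',M}$. Couple $F_{\beta,M}$ and $F_{\beta',M}$ with the same zeros. By Lemma \ref{lem:rigid}, their normalized moduli agree. But
\[
\ev F^\natural(0)^2=\prod_{j=0}^{M-1}\frac{2+\theta j}{1+\theta j}
\]
is strictly decreasing in $\theta$ when $M\ge2$. Hence $\beta=\beta'$.
\end{proof}

\begin{remark}
For $M\ge2$ and $\beta\notin\{1,2,4\}$ we have obtained $F_{\beta,M}$ as a limit and computed its moments, but we have not expressed it in terms of independent random variables. Such a construction would be of interest, as would formulas for the correlation functions of $\Lambda_{\beta,M}$ beyond the first.
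\end{remark}

\end{document}
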